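\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\Cw}{\mathcal C_w}
\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\Jfr}{J_{\mathrm{fr}}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tA}{\widetilde A}
\newcommand{\basis}{\widetilde{\mathcal B}}
\newcommand{\seed}{\mathscr S}
\newcommand{\La}{\Lambda}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vn}{\mathbf n}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
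\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title[Adjacent seeds and simple modules]{Adjacent seeds and simple modules of quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kashiwara and Kim on simple modules in the monoidal categorification $\Cw$ of $A_q(\mathfrak n(w))$. A simple module which strongly commutes with all members of a cluster, with at most one exception, is shown to be a cluster monomial by comparing its Laurent expansions in two adjacent seeds. The same comparison gives the tropical transformation rule. Together with the additivity of leading exponents, it shows that the upper global basis is a common triangular basis, with no use of normal sequences, localized categories or dual objects. We also recover the description of commutativity by denominator vectors.
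\end{abstract}

\maketitle

\section*{Introduction}

By the Laurent phenomenon of Fomin--Zelevinsky (\cite{FZ02}), an element of a cluster algebra has a Laurent expansion in every cluster. In a monoidal categorification (\cite{HL10}) the cluster monomials are classes of simple objects, so that these expansions describe composition series. Gei\ss--Leclerc--Schr\"oer made the unipotent quantum coordinate ring $A_q(\mathfrak n(w))$ into a quantum cluster algebra (\cite{GLS13a}). Kang--Kashiwara--Kim--Oh categorified it by a category $\Cw$ of modules over a symmetric quiver Hecke algebra (\cite{KKKO18}).

Let $X$ be a simple module in $\Cw$, and let $\seed$ be a seed with cluster $\{M_j\}_{j\in J}$. Kashiwara and Kim proved the following in \cite{KK19}.
\begin{enumerate}[(A)]
\item If $X$ strongly commutes with every $M_j$, it is a cluster monomial in $\seed$. If it strongly commutes with every $M_j$ other than an exchangeable $M_k$, it is a cluster monomial in $\seed$ or in $\mu_k(\seed)$.
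\item The greatest and the least exponent of the Laurent expansion change by tropical transformations under mutation. Once the frozen variables are inverted, each of them parametrizes the simple classes by $\Z^J$. In characteristic $0$ these classes form a common triangular basis in the sense of Qin (\cite{Qin17}).
\item The denominator vector of $X$ detects whether $X$ strongly commutes with $M_k$.
\end{enumerate}
This paper gives simpler proofs of these statements in the same generality (Theorems~\ref{th:A}, \ref{th:param}, \ref{th:tri} and \ref{th:den}). Its starting point is elementary. After multiplication by a monomial in the variables common to two adjacent seeds, every element of a cluster algebra becomes a linear combination of cluster monomials of these two seeds. If the product is itself a simple class, it is one of those monomials, and (A) follows. In \cite{KK19} the second half of (A) is reached through the study of denominator vectors. Here neither denominator vectors, positivity nor degrees of $R$-matrices enter.

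The same observation reduces the transformation rule in (B) to the exchange relation. For the surjectivity of the two parametrizations, \cite{KK19} uses cuspidal decompositions and normal sequences on one side, and the existence of duals in a localization of $\Cw$ (\cite{KKOP21}) on the other. We note instead that both images are closed under addition. It then suffices to find the negatives of the basis vectors in them, and a single identity between determinantial modules does this on both sides. For (C) the saving is smaller, because we retain one argument of \cite{KK19}. We do not treat the formulas of \cite{KK19} for dual objects, which (A)--(C) no longer require.

Several ingredients come from earlier work. Lemma~\ref{lem:two} is the rank one computation of Berenstein--Fomin--Zelevinsky (\cite[Lemma 4.1]{BFZ05}). A version for modules is \cite[Lemma 4.3]{KK19}, where it serves only to bound denominators. The positivity argument in Lemma~\ref{lem:supp} is due to Hernandez--Leclerc (\cite{HL10}). The limit argument in Proposition~\ref{prop:ext} and the proof of Lemma~\ref{lem:div} are shortened from \cite[Lemma 3.6, Theorem 4.1]{KK19}. Building all degrees from $\pm\ve_j$ is the idea behind Qin's injective-reachability (\cite{Qin17}). The common triangular basis property can also be deduced from Qin's general theory (\cite{Qin17,Qin20,Qin24}), which we do not use. For later developments around (A) and (C), see the work on Laurent families (\cite{KKOP24,Sak26}) and on the $F$-invariant (\cite{Cao23}).

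Section~\ref{sec:pre} and subsection~\ref{ss:cat} list the general results that we quote. Statements (A), (B) and (C) are proved in Sections~\ref{sec:two}, \ref{sec:tri} and \ref{sec:den}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Cluster algebras}
Let $J=\Jex\sqcup\Jfr$ be a finite set of exchangeable and frozen indices. Let $\{\ve_j\}$ be the standard basis of $\Z^J$, and put $[n]_+=\max(n,0)$. A seed $\seed$ consists of a cluster $\{x_j\}_{j\in J}$ and a $J\times\Jex$ exchange matrix $\tB=(b_{ik})$. We write $x^\vb=\prod_jx_j^{\vb_j}$. In the seed $\mu_k(\seed)$, the $k$-th column of $\tB$ changes sign, and $x_k$ is replaced by $x'_k$, where
\begin{equation}\label{eq:exch}
x_kx'_k=P:=x^{\vu}+x^{\vv},\qquad \vu_i=[b_{ik}]_+,\quad \vv_i=[-b_{ik}]_+ .
\end{equation}
Thus $\vu_k=\vv_k=0$ and $\vu-\vv=\tB\ve_k$. Frozen variables are not inverted unless we say so. We use two standard facts, valid in every seed.
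\begin{enumerate}[(L1)]
\item Every element of the cluster algebra lies in $\Z[x_j^{\pm1};\,j\in\Jex][x_j;\,j\in\Jfr]$ (\cite{FZ02}, \cite[Proposition 11.2]{FZ03}). Every element of a quantum cluster algebra lies in the quantum torus of the seed (\cite[Corollary 5.2]{BZ05}).
\item Every cluster variable is a Laurent monomial times a polynomial in the $x^{\tB\ve_k}$, $k\in\Jex$ (\cite[Corollary 6.3]{FZ07}).
\end{enumerate}

\subsection{Quiver Hecke algebras and real simple modules}
Let $R$ be the symmetric quiver Hecke algebra of a symmetric Cartan datum over an arbitrary field $\mathbf k$. We follow the notation of \cite{KKKO18}. The category $R$-gmod of finite-dimensional graded modules has an exact convolution product $\circ$, a grading shift $q$ and a duality $*$ such that
\begin{equation}\label{eq:dual}
(X\circ Y)^*\simeq q^{(\wt X,\wt Y)}\,Y^*\circ X^*.
\end{equation}
Each simple module has a unique self-dual shift. Grading shifts are ignored in isomorphisms and composition series unless they are displayed. We write $X\hc Y$ for the head of $X\circ Y$, and $\La(X,Y)$ for the degree of the $R$-matrix $X\circ Y\to Y\circ X$. Simple modules $X$ and $Y$ \emph{strongly commute} if $X\circ Y$ is simple, and $X$ is \emph{real} if $X\circ X$ is simple.

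\begin{theorem}[{\cite[\S3.1]{KKKO15}, \cite[\S\S4.1--4.2]{KKKO18}}]\label{th:real}
Let $M$ be a real simple module and $X$ a simple module.
\begin{enumerate}[\rm(i)]
\item The modules $X\hc M$ and $M\hc X$ are simple, and for fixed $M$ each of them determines $X$. The socle of $M\circ X$ is $X\hc M$.
\item The following are equivalent: $X\circ M$ is simple; $X\circ M\simeq M\circ X$; $X\hc M\simeq M\hc X$; the classes $[X]$ and $[M]$ commute up to a power of $q$.
\item The head occurs once in $X\circ M$, and every other composition factor $S$ satisfies
\[\La(S,M)<\La(X\hc M,M)=\La(X,M).\]
The head occurs once in $M\circ X$, and every other composition factor $S$ satisfies
\[\La(M,S)<\La(M,M\hc X)=\La(M,X).\]
\item Suppose $\operatorname{char}\mathbf k=0$. Write $[M\circ X]=\sum_sq^{\ell_s}[S_s]$, where the $S_s$ are self-dual simple modules and $q^{\ell_1}S_1$ is the socle. Then $\ell_1>\ell_s$ for $s\ne1$.
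\end{enumerate}
\end{theorem}

\section{Monoidal categorification and adjacent seeds}\label{sec:two}

\subsection{Monoidal seeds}\label{ss:cat}
Fix a Weyl group element $w$. Let $\Cw\subset R$-gmod be the monoidal subcategory, stable under subquotients, whose Grothendieck ring $K(\Cw)$ is $A_q(\mathfrak n(w))_{\Z[q^{\pm1}]}$ (\cite[Theorem 2.20]{KKOP18}). Put
\[
A=\Z[q^{\pm1/2}]\otimes_{\Z[q^{\pm1}]}K(\Cw),\qquad K=K(\Cw)|_{q=1}.
\]
The dual PBW basis shows that $K$ is a polynomial ring over $\Z$. The classes $[X]$ of simple modules form a basis of $K$. The elements
\[\cl X=q^{-(\wt X,\wt X)/4}[X],\qquad X\text{ self-dual simple},\]
form a basis of $A$. In characteristic $0$ this is the normalized upper global basis (\cite{VV11,R12}).

\begin{theorem}[{\cite{GLS13a}, \cite[\S11.2]{KKKO18}}]\label{th:cat}
The ring $A$ is a quantum cluster algebra, and $K$ is the corresponding cluster algebra. Each seed is given by pairwise strongly commuting real simple modules $\{M_j\}_{j\in J}$, with $x_j=[M_j]$. For $\va\in\N^J$, the convolution product $M(\va)$ of the $M_j^{\circ\va_j}$ is real simple, and $\cl{M(\va)}$ is the quantum cluster monomial $\xi^\va$.

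The integers $\La(M(\va),M(\vb))$ extend to a skew-symmetric bilinear form $\La$ on $\Z^J$. The quantum torus of the seed has basis $\{\xi^\vb\}_{\vb\in\Z^J}$, and
\begin{equation}\label{eq:comp}
\xi^\va\xi^\vb=q^{-\La(\va,\vb)/2}\xi^{\va+\vb},\qquad
\La(\tB\vn,\va)=2\sum_{k\in\Jex}\vn_k\va_k\quad(\vn\in\Z^{\Jex}).
\end{equation}
\end{theorem}

The proof in \cite{KKKO18} is written in characteristic $0$. With \cite[Proposition 4.6]{KKOP18} it applies to any field, as noted in \cite[Remark 2.2]{KK19}.

\subsection{Two adjacent seeds}
Fix a seed $\seed$.

\begin{lemma}\label{lem:two}
Let $k\in\Jex$ and $D=\Z[x_j^{\pm1};\,j\neq k]$. Write $z\in K$ as $\sum_{n\in\Z}z_nx_k^n$ with $z_n\in D$. Then $z_{-n}\in P^nD$ for all $n>0$. Consequently:
\begin{enumerate}[\rm(i)]
\item for some $\va\in\N^J$ with $\va_k=0$, the element $zx^\va$ is a $\Z$-linear combination of cluster monomials of $\seed$ and $\mu_k(\seed)$;
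\item a Laurent monomial $x^\vb$ belongs to $K$ only if $\vb\in\N^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:exch} we have $z=\sum_nz_nP^n(x'_k)^{-n}$. So (L1) for $\mu_k(\seed)$ gives $z_nP^n\in D$ for all $n\in\Z$. This proves the first claim, and shows that
\[
z=\sum_{n\ge0}z_nx_k^n+\sum_{n>0}(z_{-n}P^{-n})(x'_k)^n
\]
with coefficients in $D$. Clearing their denominators gives (i). If $x^\vb\in K$ and $\vb_k<0$, then $P$ divides a monomial in $D$, which is absurd. This holds for every $k\in\Jex$, and the frozen exponents are non-negative by (L1). Hence (ii).
\end{proof}

\begin{theorem}\label{th:A}
Let $X$ be a simple module in $\Cw$.
\begin{enumerate}[\rm(i)]
\item If $X$ strongly commutes with all $M_j$, then $[X]$ is a cluster monomial in $\seed$. In particular, $X$ is real.
\item Let $k\in\Jex$. If $X$ strongly commutes with all $M_j$, $j\ne k$, then $[X]$ is a cluster monomial in $\seed$ or in $\mu_k(\seed)$. In particular, $X$ strongly commutes with $M_k$ or with its mutation.
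\end{enumerate}
\end{theorem}

\begin{proof}
(ii) Take $\va$ as in Lemma~\ref{lem:two}(i) for $z=[X]$. By Theorem~\ref{th:real}(ii), we have $X\circ M(\va)\simeq M(\va)\circ X$, and so this module is simple. Its class $[X]x^\va$ is a linear combination of cluster monomials of the two seeds, and these are simple classes too. By linear independence, it equals one of them. Since $x^\va$ is a monomial in both seeds, $[X]$ is a Laurent monomial in one of them. Now apply Lemma~\ref{lem:two}(ii) to that seed.

(i) Argue in the same way, choosing $\va$ by (L1) so that $[X]x^\va$ is a polynomial in the $x_j$.
\end{proof}

\section{The triangular basis}\label{sec:tri}

\subsection{Supports}
Let $\sigma$ be the additive involution of $A$ which inverts $q^{1/2}$ and fixes each $\cl X$. For a module $Z$ we have $\sigma[Z]=q^{-(\wt Z,\wt Z)/2}[Z^*]$, so $\sigma$ is an anti-automorphism by \eqref{eq:dual}. It extends to the skew field of fractions. Since it fixes the quantum cluster variables, it is the bar involution of the quantum torus of every seed, and it fixes every $\xi^\vb$.

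Fix a seed $\seed$. For a simple module $X$ in $\Cw$, write
\[
\cl X=\sum_{\vb}c_\vb\,\xi^\vb,\qquad \supp X=\{\vb\in\Z^J\mid c_\vb\ne0\}.
\]
The $c_\vb\in\Z[q^{\pm1/2}]$ are bar-invariant, because $\sigma$ fixes $\cl X$. Call $\va\in\N^J$ \emph{large} if $\va+\supp X\subset\N^J$.

\begin{lemma}\label{lem:supp}\leavevmode
\begin{enumerate}[\rm(i)]
\item We have $c_\vb\in\N[q^{\pm1/2}]$. For large $\va$, the composition factors of $X\circ M(\va)$ are the $M(\va+\vb)$, $\vb\in\supp X$, with multiplicities $c_\vb(1)$.
\item The set $\supp X$ lies in one coset of $\tB\Z^{\Jex}$.
\item The module $X$ strongly commutes with $M_j$ if and only if $\La(\,\cdot\,,\ve_j)$ is constant on $\supp X$. This is always the case for $j\in\Jfr$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identity $\cl X\xi^\va=\sum_\vb c_\vb\, q^{-\La(\vb,\va)/2}\cl{M(\va+\vb)}$ expresses the class of a module, up to a power of $q^{1/2}$, in the basis of simple classes.

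It follows that $[X]=\sum c_\vb(1)x^\vb$ has exactly $\supp X$ as its set of exponents. It also follows that the exponents of the class of any module form the union of the supports of its composition factors. We refer to this as \emph{positivity}.

(ii) The class $[X]$ is a linear combination of products of cluster variables. Hence $X$ is a composition factor of a module whose class is such a product. Apply (L2) and positivity.

(iii) We have $\xi^{\ve_j}\xi^\vb=q^{\La(\vb,\ve_j)}\xi^\vb\xi^{\ve_j}$, so the criterion is Theorem~\ref{th:real}(ii). The last claim follows from (ii) and \eqref{eq:comp}.
\end{proof}

\subsection{Heads and extremal exponents}
The \emph{dominance order} on $\Z^J$ is defined by $\vb\succeq\vb'$ if $\vb-\vb'\in\tB\N^{\Jex}$. It is a partial order, since $\tB$ is injective by \eqref{eq:comp}.

\begin{prop}\label{prop:ext}
The set $\supp X$ has a greatest element $\vg^R(X)$ and a least element $\vg^L(X)$, each with coefficient $1$. Each of them determines $X$. For $\vc\in\N^J$ we have
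\begin{equation}\label{eq:shift}
\vg^R(X\hc M(\vc))=\vg^R(X)+\vc,\qquad \vg^L(M(\vc)\hc X)=\vg^L(X)+\vc .
\end{equation}
\end{prop}

\begin{proof}
For $\va,\vc\in\N^J$ we have
\begin{equation}\label{eq:assoc}
(X\hc M(\va))\hc M(\vc)\simeq X\hc M(\va+\vc),
\end{equation}
because the left side is a simple quotient of $X\circ M(\va+\vc)$.

Let $\va$ be large. Then $X\hc M(\va)\simeq M(\va+\vg)$ for some $\vg\in\supp X$, and $c_\vg(1)=1$ by Theorem~\ref{th:real}(iii). Positivity and bar invariance give $c_\vg=1$. By \eqref{eq:assoc}, the head of $X\circ M(\va+\vc)$ is $M(\va+\vc+\vg)$ for every $\vc\in\N^J$.

Let $\vb\in\supp X\setminus\{\vg\}$, and write $\vg-\vb=\tB\vn$ by Lemma~\ref{lem:supp}(ii). Theorem~\ref{th:real}(iii), applied to the composition factor $M(\va+\vc+\vb)$, gives
\[
0<\La(\vg-\vb,\va+\vc)=2\sum_{k\in\Jex}\vn_k(\va_k+\vc_k).
\]
Letting $\vc_k\to\infty$, we get $\vn_k\ge0$. Thus $\vg$ is the greatest element, and
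\[X\hc M(\va)\simeq M(\va+\vg^R(X))\quad\text{for every large $\va$.}\]
By Theorem~\ref{th:real}(i), this shows that $\vg^R(X)$ determines $X$. Together with \eqref{eq:assoc}, it gives the first half of \eqref{eq:shift}.

The same argument applies to $M(\va)\hc X$. The two arguments of $\La$ are then interchanged, so we obtain $\vn_k\le0$ and the least element.
\end{proof}

\subsection{Inverting the frozen variables}
For $\vc\in\Z^{\Jfr}\subset\Z^J$, the function $\La(\,\cdot\,,\vc)$ is constant on $\supp X$. So we may put
\begin{equation}\label{eq:loc}
\cl X_\vc:=\sum_\vb c_\vb\,\xi^{\vb+\vc}=q^{\La(\vg^R(X),\vc)/2}\cl X\,\xi^\vc .
\end{equation}
This is the unique $\sigma$-invariant element of $q^{\Z/2}\cl X\xi^\vc$, so it does not depend on the seed. For $\vc\in\N^{\Jfr}$ the module $X\circ M(\vc)$ is simple by Lemma~\ref{lem:supp}(iii), and $\cl X_\vc=\cl{X\circ M(\vc)}$.

Hence the bases $\{\cl X_\vc\}_X$ of the modules $A\xi^\vc$ increase as $\vc$ decreases. Their union $\basis$ is a basis of the localization $\tA=\bigcup_\vc A\xi^\vc$ of $A$ at the frozen variables. It is the basis that \cite{KK19} obtains from the self-dual simple objects of the localized category.

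The greatest and least exponents define maps $\vg^R_\seed,\vg^L_\seed\colon\basis\to\Z^J$, with values $\vg^R(X)+\vc$ and $\vg^L(X)+\vc$ on $\cl X_\vc$. They are injective by Proposition~\ref{prop:ext}, since any two elements of $\basis$ can be written with the same $\vc$.

\subsection{Tropical transformations and parametrization}
For $k\in\Jex$ and $\vu,\vv$ as in \eqref{eq:exch}, define bijections of $\Z^J$ by
\begin{align*}
\phi^R(\vg)&=\vg-2\vg_k\ve_k+[\vg_k]_+\vv-[-\vg_k]_+\vu,\\
\phi^L(\vg)&=\vg-2\vg_k\ve_k+[\vg_k]_+\vu-[-\vg_k]_+\vv.
\end{align*}
They commute with translation by any $\va$ such that $\va_k=0$.

We need one more standard fact. Let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and put $w_{\le t}=s_{i_1}\cdots s_{i_t}$. For each $t$ such that the letter $i_t$ occurs again after position $t$, consider the determinantial modules
\[
U_t=M(w_{\le t}\varpi_{i_t},\varpi_{i_t}),\qquad V_t=M(w\varpi_{i_t},w_{\le t}\varpi_{i_t}).
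\]
The $U_t$ are the exchangeable variables of a seed $\seed_U$, and the $V_t$ are those of a seed $\seed_V$. These are the two ends of the mutation sequence in \cite[\S13]{GLS11}; see also \cite[\S12]{GLS13a}. By \cite[Proposition 4.6]{KKOP18},
\begin{equation}\label{eq:UV}
V_t\hc U_t\simeq M(w\varpi_{i_t},\varpi_{i_t}),\quad\text{which is a frozen variable.}
\end{equation}

\begin{theorem}\label{th:param}
Let $\seed$ be any seed.
\begin{enumerate}[\rm(i)]
\item For $\seed'=\mu_k(\seed)$ we have $\vg^R_{\seed'}=\phi^R\circ\vg^R_\seed$ and $\vg^L_{\seed'}=\phi^L\circ\vg^L_\seed$.
\item The maps $\vg^R_\seed,\vg^L_\seed\colon\basis\to\Z^J$ are bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) It suffices to treat a simple module $X$. Take $\va$ as in Lemma~\ref{lem:two}(i). Then $X\hc M(\va)$ is a cluster monomial of $\seed$ or $\seed'$. By \eqref{eq:shift}, replacing $X$ by it adds $\va$ to both $\vg^R_\seed$ and $\vg^R_{\seed'}$. So we may assume that $X$ is such a monomial.

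The greatest term of $P$ is $x^\vu$ in $\seed$ and $x^\vv$ in $\seed'$. Let $\vb_k=n\ge0$. By \eqref{eq:exch}, the pair $(\vg^R_\seed,\vg^R_{\seed'})$ equals
\[
(\vb,\ \vb-2n\ve_k+n\vv)\ \text{ on }x^\vb,\qquad
(\vb-2n\ve_k+n\vu,\ \vb)\ \text{ on }(x')^\vb .
\]
Both pairs lie on the graph of $\phi^R$. For $\vg^L$, use $M(\va)\hc X$ and interchange $\vu$ and $\vv$.

(ii) Only surjectivity remains. By (i), it suffices to prove it for $\vg^R$ in one seed, and for $\vg^L$ in one seed.

The image of $\vg^R$ is closed under addition. Indeed, $[X][Y]$ has greatest exponent $\vg^R(X)+\vg^R(Y)$, and by positivity this is the greatest exponent of a composition factor of $X\circ Y$. The same holds for $\vg^L$. Both images contain $\Z^{\Jfr}$ and all the $\ve_j$. Finally, index the exchangeable variables of both seeds by $t$. Then \eqref{eq:shift} and \eqref{eq:UV} give
\[
\vg^R_{\seed_U}(V_t)\in-\ve_t+\Z^{\Jfr},\qquad \vg^L_{\seed_V}(U_t)\in-\ve_t+\Z^{\Jfr}.
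\]
So the images of $\vg^R_{\seed_U}$ and $\vg^L_{\seed_V}$ contain all the $-\ve_j$ as well, and hence equal $\Z^J$.
\end{proof}

\subsection{Common triangular basis}
The four conditions below are the definition of a common triangular basis (\cite[\S6.1]{Qin17}), in the form used in \cite{KK19}.

\begin{theorem}\label{th:tri}
Suppose $\operatorname{char}\mathbf k=0$. For every seed, the basis $\basis$ of $\tA$ has the following properties.
\begin{enumerate}[\rm(1)]
\item It contains the quantum cluster monomials.
\item The Laurent expansions of its elements have bar-invariant coefficients.
\item Each expansion has a greatest exponent, with coefficient $1$, and the resulting map $\vg^R\colon\basis\to\Z^J$ is bijective.
\item For $i\in J$ and $y\in\basis$, we have $\xi^{\ve_i}y=\sum_sq^{\ell_s}y_s$ with $y_s\in\basis$ and $\ell_s\in\frac12\Z$. Here $\vg^R(y_1)=\vg^R(y)+\ve_i$, and for $s\neq1$ we have $\vg^R(y_s)\prec\vg^R(y_1)$ and $\ell_s<\ell_1$.
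\end{enumerate}
\end{theorem}

\begin{proof}
We have already proved (1)--(3). For (4), first let $y=\cl X$. A composition series of $M_i\circ X$ gives $\xi^{\ve_i}y=\sum_sq^{\ell_s}\cl{S_s}$, where $S_1=X\hc M_i$ is the socle. The $S_s$ all have the same weight, so Theorem~\ref{th:real}(iv) gives $\ell_s<\ell_1$ for $s\ne1$. By \eqref{eq:shift}, $\vg^R(S_1)=\vg^R(X)+\ve_i$. This is the greatest exponent of $x_i[X]$, and its coefficient there is $1$. By positivity, the supports of the other $S_s$ lie strictly below it.

For $y=\cl X_\vc$, multiply on the right by $\xi^\vc$. The number $\La(\vg^R(S_s),\vc)$ does not depend on $s$ by \eqref{eq:comp}. So \eqref{eq:loc} shows that all the $\ell_s$ change by the same amount.
\end{proof}

\section{Denominator vectors and strong commutation}\label{sec:den}

\begin{lemma}\label{lem:div}
Let $M$ be a real simple module and $S$ a simple module. Suppose that $[S]=z[M]$ in the commutative ring $K(R\text{\rm-gmod})|_{q=1}$. Then $S\simeq Y\circ M$ for a simple module $Y$ occurring in $z$.
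\end{lemma}

\begin{proof}
Among the simple modules occurring in $z$, choose $Y$ with $\La(Y,M)$ maximal. By Theorem~\ref{th:real}(i) and (iii), $Y\hc M$ is not a composition factor of $Y'\circ M$ for any other $Y'$ occurring in $z$. So it occurs in $z[M]$, and $S\simeq Y\hc M$.

By symmetry, $S\simeq M\hc Y_1$ for some $Y_1$ occurring in $z$ with $\La(M,Y_1)$ maximal. Hence $\La(M,S)=\La(M,Y_1)\ge\La(M,Y)$. Since $S$ is a composition factor of $M\circ Y$, Theorem~\ref{th:real}(iii) forces $S\simeq M\hc Y$. Thus $Y\circ M$ is simple by Theorem~\ref{th:real}(ii).
\end{proof}

Fix a seed and $k\in\Jex$. The $k$-th entry of the \emph{denominator vector} of a simple module $X$ in $\Cw$ is
\[d_k(X)=-\min\{\vb_k\mid\vb\in\supp X\}.\]

\begin{theorem}\label{th:den}\leavevmode
\begin{enumerate}[\rm(i)]
\item The module $X$ strongly commutes with $M_k$ if and only if $d_k(X)\le0$.
\item If $d_k(X)\le0$, then $-d_k(X)$ is the largest $n$ such that $X\simeq Y\circ M_k^{\circ n}$ for a simple module $Y$ in $\Cw$.
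\item If $d_k(X)>0$, then $d_k(X)$ is the smallest $n$ such that every composition factor of $X\circ M_k^{\circ n}$ strongly commutes with $M_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
A divisor of $x_j$ in $K$ is a Laurent monomial up to sign. So Lemma~\ref{lem:two}(ii) shows that the $x_j$ are irreducible and pairwise non-associate in the factorial ring $K$ (cf.\ \cite{GLS13b}). If $S$ is simple and $d_k(S)\le-n<0$, then $x_k^n$ divides $[S]x^\va$ in $K$ for some $\va\in\N^J$ with $\va_k=0$. Hence $x_k^n$ divides $[S]$, and Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:div}
d_k(S)\le-n<0\ \Longrightarrow\ S\simeq Y\circ M_k^{\circ n}\text{ for a simple $Y$ in $\Cw$.}
\end{equation}

(i) Suppose $d_k(X)\le0$. Then $d_k(X\hc M_k)\le-1$ by positivity, so $X\hc M_k\simeq Y\circ M_k$ by \eqref{eq:div}. Theorem~\ref{th:real}(i) gives $Y\simeq X$, so that $X\circ M_k$ is simple.

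Suppose $d_k(X)>0$. By Lemma~\ref{lem:two}, the coefficient of $x_k^{-d_k(X)}$ in $[X]$ is a non-zero multiple of $P$. Grade the Laurent polynomial ring by $\deg x^\vb=\La(\vb,\ve_k)$. The two terms of $P$ differ in degree by $2$, so no non-zero multiple of $P$ is homogeneous. By Lemma~\ref{lem:supp}(iii), $X$ does not strongly commute with $M_k$.

(ii) The value $n=-d_k(X)$ is attained by \eqref{eq:div}. Conversely, let $X\simeq Y\circ M_k^{\circ n}$ with $n\ge1$. Then $Y\circ M_k$ is simple by exactness, so $d_k(X)=d_k(Y)-n\le-n$ by (i).

(iii) By positivity, the maximum of $d_k$ over the composition factors of $X\circ M_k^{\circ n}$ is $d_k(X)-n$. Apply (i).
\end{proof}

\begin{remark}
The consequences drawn in \cite{KK19} for \cite[Conjecture 7.4]{FZ07} follow at once. The integer $d_k(X)$ depends only on $X$ and $M_k$, and not on the rest of the cluster. If $X$ is a cluster variable other than $M_k$, then $[X]$ is irreducible, so $d_k(X)\ge0$. Equality holds when $X$ and $M_k$ lie in a common cluster.
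\end{remark}

\end{document}
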